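\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}
\newcommand\fl[1]{\lfloor #1\rfloor}
\newcommand\cl[1]{\lceil #1\rceil}
\newcommand\E{\mathbb E}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\one{\mathbf 1}
\newcommand\eps{\varepsilon}
\newcommand\osc{\operatorname{osc}}
\newcommand\tf{\widetilde f}
\newcommand\tg{\widetilde g}

\title{Periodic oscillations of divide-and-conquer recurrences\\
splitting in arbitrary real ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
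\maketitle

\begin{abstract}
Hwang, Janson and Tsai found a necessary and sufficient condition on the
toll function for a recurrence splitting at half to have a solution of
the form
\[
  f(n)=n^\rho P(\log n)+o(n^\rho),
\]
with $P$ continuous and periodic. We give such conditions for the
recurrences
\[
  f(n)=\sum_{1\le j\le d}\alpha_j f(h_j(n))+g(n),
\]
with any weights $\alpha_j>0$, any real ratios $q_j>1$ and any
nondecreasing roundings $h_j(n)=n/q_j+O(1)$. No sign, monotonicity or
regularity is required of $g$. The function $P$, a constant in the
non-lattice case, is given explicitly in terms of a random rounding of
real numbers to integers. For the floor and ceiling of $n/q$ with a real
$q\ge2$, we find the optimal H\"older exponent of $P$ and the optimal
error term. For a closely related recurrence, continuity of $P$ turns out
to be equivalent to a conjecture of Lagarias and Sloane for positive
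starting values.
\end{abstract}

\section{Introduction}

Extending their work \cite{HJT17} on the case $\alpha=\beta=1$, Hwang,
Janson and Tsai \cite{HJT} studied the recurrence
\begin{equation}\label{half}
  f(n)=\alpha f(\fl{n/2})+\beta f(\cl{n/2})+g(n)\qquad(\alpha,\beta>0).
\end{equation}
Put $\rho=\log_2(\alpha+\beta)$. Their main result
\cite[Theorem~2.10]{HJT} says that $n^{-\rho}f(n)$ is within $o(1)$ of a
continuous $1$-periodic function of $\log_2n$ if and only if the series
$\sum_{k\ge1}2^{-\rho k}g(2^kx)$ converges uniformly on $[1,2]$, where
$g(x)$ is a certain fractal interpolation of $g(n)$.

Here we consider the recurrences of Akra--Bazzi type
\begin{equation}\label{rec}
  f(n)=\sum_{1\le j\le d}\alpha_j f(h_j(n))+g(n)\qquad(n\ge n_0\ge1).
\end{equation}
The weights $\alpha_j$ are positive, while the toll $g$ and the initial
values are arbitrary. Each $h_j$ is integer-valued and nondecreasing,
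with $0\le h_j(n)<n$ and
\begin{equation}\label{pert}
  h_j(n)=\frac n{q_j}+O\Bigl(\frac{n}{(\log n)^{1+\eta}}\Bigr)
\end{equation}
for some real $q_j>1$ and $\eta>0$; this is the tolerance allowed by
Leighton \cite{Leighton}. We speak of \emph{bounded rounding} when the
errors in \eqref{pert} are $O(1)$, as they are for floors and ceilings
with any shifts.

Define $\rho\in\R$ by $\sum_j\alpha_jq_j^{-\rho}=1$. The recurrence is
\emph{lattice} if $q_j=q^{k_j}$ for a real $q>1$ and positive integers
$k_j$ with greatest common divisor $1$, and \emph{non-lattice} otherwise.
The property of interest is
\begin{equation}\tag{P}\label{P}
  f(n)=n^\rho P(\log n)+o(n^\rho)
  \quad\text{for a continuous $P$ having every $\log q_j$ as a period.}
\end{equation}
Thus $P$ has period $\log q$ in the lattice case and is constant in the
non-lattice case. We have two goals:
\begin{itemize}
\item to find conditions on $g$ that are \emph{necessary and sufficient}
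for \eqref{P}, together with a formula for $P$; and
\item to determine the smoothness of $P$ and the size of the error term.
\end{itemize}

The conditions are collected in the following table. Here $\tg$ is an
extension of $g$ to the positive reals, and
$Q(x)=\sum_{k\ge1}q^{-\rho k}\tg(q^kx)$. Condition \eqref{U} asks that
the total toll paid at large arguments be uniformly negligible, and
\eqref{J} concerns the differences of $g$.
\begin{center}\small
\begin{tabular}{lll}
Recurrence & \eqref{P} holds if and only if & Theorem\\ \hline
non-lattice & \eqref{U} & \ref{T1}\\
lattice, bounded rounding & $Q$ converges uniformly, and \eqref{J} & \ref{T2}(i)\\
the same, and two-sided & $Q$ converges uniformly, and $g(n)=o(n^\rho)$ & \ref{T2}(ii)\\ \hline
\end{tabular}
\end{center}
A recurrence is two-sided as soon as one of its terms rounds down and
another rounds up. This is the counterpart of the assumption
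$\alpha,\beta>0$ in \eqref{half}, and the last line of the table contains
the criterion of \cite{HJT}.

\paragraph{Random rounding in place of interpolation.}
The method of \cite{HJT} uses one interpolating function on all unit
intervals, which relies on the ratio being an integer. We instead round a
real number $x$ to a \emph{random} integer near $x$ and take
expectations. The resulting functions need not interpolate the sequences,
and with several ratios they need not satisfy the recurrence without
floors. They do satisfy an exact telescoping identity
(Lemma~\ref{Lid}), and this is enough.

The construction has several precedents. The first proof of
\cite[Lemma~2.3]{HJT} realises the interpolating function as a
distribution function. The passage from a monotone chain to its inverse
is the duality of Siegmund \cite{Siegmund}. Normalised limits of iterated
ceilings appear in Odlyzko and Wilf \cite{OW}, and limit functions for
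rational dilations in Blu \cite{Blu}.

\paragraph{Master theorems.}
The theorems in \cite{AB,KL,Leighton,Offner} give the order of magnitude
of $f(n)$. Erd\H os, Hildebrand, Odlyzko, Pudaite and Reznick
\cite{EHOPR} obtained precise asymptotics for $g=0$ and
$h_j(n)=\fl{n/q_j}$ with integer $q_j$; we follow them in using renewal
theory. Drmota and Szpankowski \cite{DS} allowed real ratios, for
nonnegative nondecreasing tolls. They also treated tolls of order
$n^\rho$ and beyond, which we do not consider. In the lattice case their
periodic functions are in general discontinuous. Garet \cite{Garet}
removed monotonicity for non-lattice recurrences with floors and integer
ratios, assuming $\sum|g(n)|n^{-\rho}<\infty$. All these conditions are
sufficient ones. Corollary~\ref{Csum} below weakens Garet's condition and
applies to all real ratios.

\paragraph{Continuity.}
Continuous periodic functions are also known for recurrences with a
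single integer ratio; see \cite[Section~7]{HJT},
\cite[Appendix~A]{HJT24} and, for an approach through regular sequences,
\cite{HKL}. For other ratios continuity can be a question of arithmetic.
We show that it is governed by the atoms of the random rounding, and that
there are no atoms for two-sided lattice recurrences with bounded
rounding. Deciding whether there are atoms for every recurrence would
require answering a question of Lagarias and Sloane \cite{LS} that they
compare with Mahler's $3/2$ problem.

Section~\ref{Sgen} constructs the random rounding and treats the general
recurrence. Section~\ref{Slat} proves the series criterion, and
Section~\ref{Ssmooth} deals with smoothness and error terms. Applications
follow in Sections~\ref{Sapp1} and~\ref{Sapp2}. Weights of mixed signs
are not treated. For lattice recurrences having both atoms and unbounded
rounding we obtain only parts (i) and (ii) of Theorem~\ref{T1}, and no
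criterion.

\paragraph{Notation.}
Put $p_j:=\alpha_jq_j^{-\rho}$, so that $\sum_jp_j=1$, and
$\mu:=\sum_jp_j\log q_j$. In the lattice case,
$\kappa:=(\log q)/\mu=1/\sum_jp_jk_j$. We write $p_{\min}$, $q_{\min}$
and $q_{\max}$ for the extreme values of the $p_j$ and $q_j$, and
$\nabla a(n):=a(n)-a(n-1)$. The letters $C$ and $c$ denote positive
constants that may change from line to line.

\section{The recurrence with arbitrary ratios}\label{Sgen}

After increasing $n_0$ if necessary, we may assume $f(0)=0$. We absorb
the initial values into the toll by setting
\[
  h_j(n):=0,\qquad g(n):=f(n)\qquad(0\le n<n_0).
\]
Then \eqref{rec} holds for all $n\ge0$, the $h_j$ remain nondecreasing,
and $g(0)=0$.

\paragraph{Thresholds.}
For $m\ge1$ let $u_j(m):=\min\{n:h_j(n)\ge m\}$. This function is
nondecreasing, and $u_j(m)>m$. For a finite, possibly empty, word
$w=j_1\cdots j_k$ over $\{1,\dots,d\}$, let $|w|:=k$, let $\alpha_w$,
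$p_w$ and $q_w$ be the products over its letters, and put
\[
  h_w:=h_{j_1}\circ\dots\circ h_{j_k},\qquad
  u_w:=u_{j_k}\circ\dots\circ u_{j_1},\qquad
  W_m(w):=\frac{u_w(m)}{q_w}.
\]
Then $h_w(n)\ge m$ if and only if $n\ge u_w(m)$. Iterating \eqref{rec}
gives $f(n)=\sum_w\alpha_wg(h_w(n))$, a finite sum, and hence
\begin{equation}\label{diff}
  \nabla f(n)=\sum_{(w,m):\,u_w(m)=n}\alpha_w\nabla g(m).
\end{equation}

\begin{lemma}\label{LW}
For an infinite word $w$, the values of $W_m$ on the prefixes of $w$
converge to a limit $W_m(w)$. There are $r>1$ and a decreasing function
$\delta$ with $\delta(x)\to0$ as $x\to\infty$ such that, for finite $v$
and finite or infinite $w$,
\begin{equation}\label{Wrel}
  W_m(vw)=\frac{W_{u_v(m)}(w)}{q_v},\qquad
  \Bigl|\log\frac{W_m(vw)}{W_m(v)}\Bigr|\le\delta(r^{|v|}m).
\end{equation}
With bounded rounding there is also a constant $K\ge1$ such that
\begin{equation}\label{WK}
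  |W_m(vw)-W_m(v)|\le K/q_v .
\end{equation}
\end{lemma}

\begin{proof}
If $n=u_j(m)$, then $h_j(n-1)<m\le h_j(n)$. So \eqref{pert} gives
\[
  \Bigl|\log\frac{u_j(m)}{q_jm}\Bigr|\le C(\log 2m)^{-1-\eta}.
\]
The ratio $u_j(m)/m$ exceeds $1$ and tends to $q_j$, so $u_j(m)\ge rm$
for some $r>1$. Summing over the letters of a finite word $w$ gives the
inequality in \eqref{Wrel} with
$\delta(x):=C\sum_{i\ge0}(\log(2xr^i))^{-1-\eta}$. The equality is
immediate from the definition. The inequality shows that the limits
exist, and both relations pass to the limit. With bounded rounding we
have $|u_j(m)-q_jm|\le C$, and \eqref{WK} follows by summing a geometric
series.
\end{proof}

\paragraph{Extending the sequences to functions on $(0,\infty)$.}
For a finite or infinite word $w$ and $x>0$, let
\[
  R_w(x):=\#\{m\ge1:W_m(w)\le x\}.
\]
Since $W_m(w)$ is nondecreasing in $m$, we have $R_w(x)\ge m$ if and only
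if $W_m(w)\le x$. Put $x_0:=e^{-\delta(1)}$. Taking $v$ empty in
\eqref{Wrel}, we see that
\begin{equation}\label{Rsize}
  R_w(x)\le x/x_0,\qquad
  R_w(x)/x\to1\quad\text{as $x\to\infty$, uniformly in $w$}.
\end{equation}
With bounded rounding, $|R_w(x)-x|\le K+1$. Moreover,
\begin{equation}\label{Rrel}
  h_j(R_w(x))=R_{jw}(x/q_j),\qquad
  h_v(n)=R_v(n/q_v)\quad\text{for finite $v$}.
\end{equation}
Indeed, each side of the first equation is at least $m$ exactly when
$W_{u_j(m)}(w)\le x$, and each side of the second is at least $m$ exactly
when $u_v(m)\le n$.

Let $\omega$ be an infinite random word with independent letters of law
$(p_j)$, and write $W_m:=W_m(\omega)$. We define
\begin{equation}\label{gt}
  \tg(x):=\E\,g(R_\omega(x))=\sum_{m\ge1}\nabla g(m)\Pr(W_m\le x),
\end{equation}
and $\tf$ in the same way. These functions are right-continuous and
locally bounded, and they vanish for $x<x_0$.

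\paragraph{Identities.}
Let
\[
  G(x):=x^{-\rho}\tg(x),\qquad F_j(x):=x^{-\rho}\,\E f(R_{j\omega}(x)),
\]
so that $\sum_jp_jF_j(x)=x^{-\rho}\tf(x)$. For $t\in\R$, define a measure
$\sigma_t$ on $(0,\infty)$ through its integrals
\[
  \sigma_t[\psi]:=
  \begin{cases}
    \kappa\sum_{k\in\Z}\psi(e^tq^k)&\text{in the lattice case},\\[2pt]
    \mu^{-1}\int_0^\infty\psi(y)\,dy/y&\text{in the non-lattice case}.
  \end{cases}
\]
It is invariant under multiplication by each $q_j$, and gives mass
$(\log q_j)/\mu$ to every interval $[M/q_j,M)$. Put
$P_M(t):=\sigma_t[G\one_{(0,M)}]$ for real $M>0$.

\begin{lemma}\label{Lid}
For all $x,M>0$ and $t\in\R$,
\begin{align}
  G(x)&=\sum_jp_j\bigl(F_j(x)-F_j(x/q_j)\bigr),\label{tel}\\
  P_M(t)&=\sum_jp_j\,\sigma_t\bigl[F_j\one_{[M/q_j,M)}\bigr].\label{PM}
\end{align}
\end{lemma}

\begin{proof}
Take $n=R_\omega(x)$ in \eqref{rec}. By \eqref{Rrel},
$\tf(x)=\sum_j\alpha_j\E f(R_{j\omega}(x/q_j))+\tg(x)$. Division by
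$x^\rho$ gives \eqref{tel}. Integrating over $(0,M)$ and using the
invariance of $\sigma_t$ gives \eqref{PM}.
\end{proof}

\paragraph{The criterion.}
The normalised toll paid in the part of the recursion tree above size $M$
is
\[
  T_M(n):=n^{-\rho}\sum_{w:\,q_w\le n/M}\alpha_w\,g(h_w(n)),
\]
and our condition on $g$ is
\begin{equation}\tag{U}\label{U}
  \tau(M):=\sup_{n\ge M}|T_M(n)|\to0\qquad\text{as $M\to\infty$}.
\end{equation}

In the lattice case, let $D$ be the countable set of those $t$ for which
$\Pr(W_m=e^tq^k)>0$ for some $m$ and $k$. A sequence of numbers
$x\to\infty$ \emph{has phase $t$} if $\log x\to t$ modulo $\log q$. In
the non-lattice case put $D:=\emptyset$, and regard every sequence
$x\to\infty$ as having every phase. In both cases, every $t$ is the phase
of some sequence of integers.

\begin{thm}\label{T1}
The following hold for every recurrence \eqref{rec}--\eqref{pert}.
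\begin{enumerate}
\item If \eqref{P} holds, then $g(n)=o(n^\rho)$, condition \eqref{U}
holds, and $P_M\to P$ uniformly as $M\to\infty$. Thus
\begin{equation}\label{formula}
  P(t)=\kappa\sum_{k\in\Z}\frac{\tg(e^tq^k)}{(e^tq^k)^\rho}
  \qquad\text{or}\qquad
  P=\frac1\mu\int_0^\infty\frac{\tg(x)}{x^{\rho+1}}\,dx,
\end{equation}
in the lattice and the non-lattice case, respectively.
\item If \eqref{U} holds, then $P_M$ converges uniformly to a function
$P$. For every $t\notin D$, this function is continuous at $t$, and
$n^{-\rho}f(n)\to P(t)$ along every sequence of integers with phase $t$.
\item If $D=\emptyset$, in particular in the non-lattice case, then
\eqref{P} and \eqref{U} are equivalent. If $D\ne\emptyset$, then
\eqref{P} fails for some finitely supported $g$, although \eqref{U} holds.
\end{enumerate}
\end{thm}

The series and the integral in \eqref{formula} may be only conditionally
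convergent. We prepare the proof by evaluating the rest of the recursion
tree.

\begin{prop}\label{Pleaves}
Fix $M>0$ and $t\notin D$ with $\sigma_t(\{M\})=0$. For every $g$,
\[
  n^{-\rho}f(n)-T_M(n)\to P_M(t)
\]
along every sequence of integers with phase $t$.
\end{prop}

\begin{proof}
Let $n\ge M$ and write $y_w:=n/q_w$. Apply \eqref{rec} to $f(h_w(n))$ for
every word with $y_w\ge M$. The words left unexpanded form the set
$\mathcal L:=\{jw:M\le y_w<Mq_j\}$. Since
$n^{-\rho}\alpha_w=p_wy_w^{-\rho}$, we get
\begin{equation}\label{tree}
  n^{-\rho}f(n)-T_M(n)=\sum_{w\in\mathcal L}p_wy_w^{-\rho}f(h_w(n)),
  \qquad \sum_{w\in\mathcal L}p_w=1 .
\end{equation}

We use the renewal theorem \cite[Section~XI.1]{Feller} for the step
distribution with mass $p_j$ at $\log q_j$. In the lattice case it states
that
\begin{equation}\label{Uk}
  U_k:=\sum_{w:\,q_w=q^k}p_w\to\kappa\qquad(k\to\infty).
\end{equation}
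In the non-lattice case it states that the sum of $p_w$ over
$s<\log q_w\le s+a$ tends to $a/\mu$ as $s\to\infty$, for each $a>0$. In
either case, the measures $\nu_x[\psi]:=\sum_wp_w\psi(x/q_w)$ converge
vaguely on $(0,\infty)$ to $\sigma_t$ when $x\to\infty$ with phase $t$.

Fix $j$ and $m$, and put $\psi_j(y):=y^{-\rho}\one_{[M,Mq_j)}(y)$. The
endpoints of this interval are $\sigma_t$-null. We claim that
\begin{equation}\label{claim}
  \sum_wp_w\psi_j(y_w)\one\{h_w(n)\ge m\}\to
  \sigma_t\bigl[\psi_j(y)\Pr(W_m\le y)\bigr].
\end{equation}
Fix $k$ and let $\eps:=\delta(r^k)$. For large $n$, every contributing
word has the form $w=vw'$ with $|v|=k$. The condition $h_w(n)\ge m$ means
$y_w\ge W_m(w)$, and $W_m(w)$ is within a factor $e^\eps$ of $W_m(v)$.
The left side of \eqref{claim} therefore lies between
\[
  \sum_{|v|=k}p_v\,\nu_{n/q_v}\bigl[\psi_j(y)\one\{y>e^{\eps}W_m(v)\}\bigr]
  \quad\text{and}\quad
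  \sum_{|v|=k}p_v\,\nu_{n/q_v}\bigl[\psi_j(y)\one\{y\ge e^{-\eps}W_m(v)\}\bigr].
\]
The numbers $n/q_v$ also have phase $t$. By vague convergence and another
use of \eqref{Wrel}, all limit points of the left side lie between
\[
  \sigma_t\bigl[\psi_j(y)\Pr(W_m<e^{-2\eps}y)\bigr]
  \quad\text{and}\quad
  \sigma_t\bigl[\psi_j(y)\Pr(W_m\le e^{2\eps}y)\bigr].
\]
Let $k\to\infty$. As $t\notin D$, the atoms of $W_m$ are $\sigma_t$-null,
and \eqref{claim} follows.

The integers $h_w(n)$ in \eqref{claim} are bounded, by \eqref{Rsize} and
\eqref{Rrel}. On a bounded range, $N\mapsto f(h_j(N))$ is a finite linear
combination of the indicators $\one\{N\ge m\}$. Hence the first sum in
\eqref{tree} equals
\[
  \sum_j\alpha_j\sum_wp_w\psi_j(y_w)f(h_j(h_w(n)))
  \to\sum_j\alpha_j\,\sigma_t\bigl[\psi_j(y)\,\E f(h_j(R_\omega(y)))\bigr].
\]
By \eqref{Rrel}, the limit is
$\sum_jp_j\sigma_t[F_j(y/q_j)\one_{[M,Mq_j)}(y)]$, which is $P_M(t)$ by
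\eqref{PM}.
\end{proof}

The next family of tolls will be used several times.

\begin{example}[Test tolls]\label{Etest}
In the lattice case, let $m^*:=\cl{m\sqrt q}$ and $g_m:=\one_{[m,m^*)}$.
For all sufficiently large $m$, \eqref{Wrel} gives, for every word $w$,
\begin{equation}\label{windows}
  mq^{-0.1}<W_m(w)<mq^{0.1},\qquad mq^{0.4}<W_{m^*}(w)<mq^{0.7}.
\end{equation}
Condition \eqref{U} holds for $g_m$, since $T_M=0$ for large $M$. We have
$\tg_m(x)=\Pr(W_m\le x<W_{m^*})$, so the series in \eqref{formula}
reduces to
\begin{equation}\label{Ptest}
  P(\log x)=\kappa x^{-\rho}\Pr(W_m\le x)\qquad(mq^{-0.2}\le x\le mq^{0.2}).
\end{equation}
\end{example}

\begin{proof}[Proof of Theorem~\ref{T1}]
(i) By \eqref{P}, \eqref{Rsize} and the uniform continuity of $P$,
\begin{equation}\label{unif}
  y^{-\rho}f(R_w(y))=P(\log y)+o(1)\qquad(y\to\infty),
\end{equation}
uniformly in $w$. Using this for $h_j(n)=R_j(n/q_j)$ in \eqref{rec} gives
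$g(n)=o(n^\rho)$. In \eqref{tree} we have $y_w\ge M/q_{\max}$ and
$P(\log y_w)=P(\log n)$. So both $n^{-\rho}f(n)$ and the first sum in
\eqref{tree} are $P(\log n)+o(1)$ as $M\to\infty$, uniformly in $n\ge M$.
This proves \eqref{U}. Finally, \eqref{unif} gives
$F_j(y)=P(\log y)+o(1)$, and then \eqref{PM} shows that $P_M(t)$ tends
uniformly to $P(t)\sum_jp_j(\log q_j)/\mu=P(t)$.

(ii) If $t\notin D$ and $\sigma_t(\{M\})=0$, then
Proposition~\ref{Pleaves} gives
\begin{equation}\label{ls}
  \limsup|n^{-\rho}f(n)-P_M(t)|\le\tau(M)
\end{equation}
along sequences with phase $t$. Thus
$|P_M(t)-P_{M'}(t)|\le\tau(M)+\tau(M')$ for all but countably many $t$,
and by right-continuity for all $t$. So $P_M$ has a uniform limit $P$.

Given $t\notin D$, let $M\to\infty$ through values with
$\sigma_t(\{M\})=0$. For these values $P_M$ is continuous at $t$, by
\eqref{gt}. Hence so is $P$, and \eqref{ls} gives the stated convergence.

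(iii) Every sequence of integers tending to infinity has a subsequence
with a phase. So if $D=\emptyset$, part (ii) shows that \eqref{U} implies
\eqref{P}.

Suppose that $D\ne\emptyset$. Since
$\Pr(W_m=x)=\sum_jp_j\Pr(W_{u_j(m)}=q_jx)$, there are arbitrarily large
$m$ for which $W_m$ has an atom. For $g=g_m$ the function \eqref{Ptest}
is then discontinuous, and \eqref{P} fails by (i).
\end{proof}

For the tolls met in practice, \eqref{U} is easy to check.

\begin{cor}\label{Csum}
Let $A_k:=\max_{2^k\le n<2^{k+1}}n^{-\rho}|g(n)|$.
\begin{enumerate}
\item If\/ $\sum_kA_k<\infty$, then \eqref{U} holds.
\item Suppose that $0<g(m)\le Cg(n)$ whenever $n$ is large and
$n/2\le m\le2n$. Then \eqref{U} holds if and only if
$\sum_ng(n)n^{-\rho-1}$ converges.
\end{enumerate}
\end{cor}

\begin{proof}
The sum of $p_w$ over the words with $2^k\le n/q_w<2^{k+1}$ is the
expected number of visits to an interval of length $\log2$ by a random
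walk with steps at least $\log q_{\min}$. It is therefore bounded. By
\eqref{Rsize} and \eqref{Rrel}, these words contribute
$O(A_{k-1}+A_k+A_{k+1})$ to $T_M(n)$ when $k$ is large. This proves (i).

In (ii), convergence of the series is equivalent both to
$\sum A_k<\infty$ and to convergence of $\int^\infty G(x)\,dx/x$. The
former implies \eqref{U}. The latter follows from \eqref{U} by
Theorem~\ref{T1}(ii), after averaging $P_M$ over a period in the lattice
case.
\end{proof}

In the non-lattice case one might hope that \eqref{U} can always be
replaced by the two simpler necessary conditions found in
Theorem~\ref{T1}(i). This is false for every such recurrence.

\begin{prop}\label{Pnon}
For every non-lattice recurrence there is a toll $g(n)=o(n^\rho)$ such
that the integral in \eqref{formula} converges but $n^{-\rho}f(n)$ does
not.
\end{prop}

\begin{proof}
By Dirichlet's theorem on simultaneous approximation, there are
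$\xi_i\to\infty$ such that, for each $j$, the distance from
$\xi_i\log q_j$ to $2\pi\Z$ tends to $0$. Put
\[
  Z(t):=\sum_{i\ge1}\max\Bigl(0,1-\frac{|t-t_i|}{i}\Bigr)\cos(\xi_it).
\]
By \eqref{Rsize}, we can let $t_i$ increase so fast that the intervals
$[t_i-2i,t_i+2i]$ are disjoint and
\[
  \xi_i\sup\bigl\{|\log(R_w(x)/x)|:\ \log x\ge t_i-2i,\ \text{all }w\bigr\}\to0 .
\]
Let $f(n):=n^\rho Z(\log n)$ for $n\ge1$, and define $g$ by \eqref{rec}.

On the $i$th interval $Z$ has Lipschitz constant at most $\xi_i+1$. Hence
$x^{-\rho}f(R_w(x))=Z(\log x)+o(1)$, uniformly in $w$. The empty word,
for which $R_w(x)=\fl x$, shows that $n^{-\rho}f(n)$ has both $1$ and
$-1$ as limit points. Since $Z(t)-Z(t-\log q_j)\to0$, the words of length
one show that $g(n)=o(n^\rho)$. Finally, \eqref{PM} gives
\[
  \int_0^MG(x)\frac{dx}x=\sum_jp_j\int_{\log(M/q_j)}^{\log M}Z(t)\,dt+o(1).
\]
This tends to $0$ by partial integration, because $\xi_i\to\infty$.
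\end{proof}

\section{Lattice recurrences with bounded rounding}\label{Slat}

\emph{In this section and the next, the recurrence is lattice and the
rounding is bounded.} In contrast to Proposition~\ref{Pnon}, the
criterion can now be expressed through the series
\begin{equation}\label{Q}
  Q(x):=\sum_{k\ge1}q^{-\rho k}\,\tg(q^kx).
\end{equation}
Uniform convergence of \eqref{Q} on $[1,q]$ is the same as uniform
convergence of $P_M$. Indeed, both say that
$\sum_{0\le k\le l}G(q^ky)\to0$ as $y\to\infty$, uniformly in $l$.

\begin{definition}
Let $\osc W_m$ be the diameter of the set of values $W_m(w)$ over
infinite words $w$. The recurrence is \emph{two-sided} if
$\liminf_{m\to\infty}\osc W_m>0$.
\end{definition}

\begin{lemma}\label{Ltwo}
If there are $i$ and $j$ such that $h_i(n)\le n/q_i$ and
$h_j(n)\ge n/q_j$ for all large $n$, then the recurrence is two-sided.
\end{lemma}

\begin{proof}
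For large $m$ we have $u_i(m)\ge q_im$. Since $h_j(u_j(m)-1)\le m-1$, we
also have $u_j(m)-1\le q_j(m-1)$. Iteration gives
\begin{equation}\label{ends}
  W_m(iii\cdots)\ge m,\qquad W_m(jjj\cdots)\le m-1,
\end{equation}
so that $\osc W_m\ge1$.
\end{proof}

The extension of \cite[Theorem~2.10]{HJT} to lattice recurrences reads as
follows.

\begin{thm}\label{T2}
Consider a lattice recurrence with bounded rounding.
\begin{enumerate}
\item Property \eqref{P} holds if and only if the series \eqref{Q}
converges uniformly on $[1,q]$ and
\begin{equation}\tag{J}\label{J}
  \sum_{(w,m):\,u_w(m)=n}\alpha_w\nabla g(m)=o(n^\rho).
\end{equation}
\item If the recurrence is two-sided, then \eqref{P} holds if and only if
the series \eqref{Q} converges uniformly on $[1,q]$ and $g(n)=o(n^\rho)$.
\end{enumerate}
When \eqref{P} holds, $P$ is given by \eqref{formula}, $Q(x)=o(x^\rho)$,
and
\begin{equation}\label{ident}
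  \sum_jp_j\sum_{0\le i<k_j}F_j(q^{-i}x)=\kappa^{-1}P(\log x)-x^{-\rho}Q(x)
  \qquad(x>0).
\end{equation}
If all the $q_j$ are equal, this is the identity
\begin{equation}\label{ident1}
  \tf(x)=x^\rho P(\log x)-Q(x)\qquad(x>0).
\end{equation}
\end{thm}

We first show that two-sidedness is exactly the condition under which
\eqref{J} follows from $g(n)=o(n^\rho)$.

\begin{prop}\label{Ptwo}
The following are equivalent.
\begin{enumerate}
\item The recurrence is two-sided.
\item There are $C,\lambda>0$ such that, for all $m\ge1$ and all
intervals $I$,
\begin{equation}\label{frost}
  \Pr(W_m\in I)\le C|I|^\lambda .
\end{equation}
\item Every toll with $g(n)=o(n^\rho)$ satisfies \eqref{J}.
\end{enumerate}
In particular, $D=\emptyset$ for a two-sided recurrence.
\end{prop}

\begin{proof}
(i)$\implies$(ii). Choose $s_0>0$ and $m_0$ with $\osc W_m>3s_0$ for
$m\ge m_0$, and then $\ell\ge1$ with $2Kq_{\min}^{-\ell}\le s_0$. Let
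$\theta(s)$ be the supremum of $\Pr(W_m\in I)$ over $m\ge m_0$ and
$|I|\le s$.

Suppose that $m\ge m_0$ and $|I|\le s\le s_0$. Some infinite word $w$ has
$W_m(w)$ at distance more than $s_0$ from $I$. By \eqref{WK}, we have
$W_m(w')\notin I$ for every $w'$ with the same first $\ell$ letters as
$w$. So at least one term vanishes in
\[
  \Pr(W_m\in I)=\sum_{|v|=\ell}p_v\Pr(W_{u_v(m)}\in q_vI).
\]
Hence $\theta(s)\le(1-p_{\min}^\ell)\,\theta(q_{\max}^\ell s)$ for
$s\le s_0$. Iteration gives $\theta(s)\le Cs^\lambda$ for some
$\lambda>0$. For $m<m_0$, condition on the first $m_0$ letters.

(ii)$\implies$(iii). Fix $n$, $m$ and $k$, and consider the words with
$q_w=q^k$ and $u_w(m)=n$. None of them is a prefix of another. If
$\omega$ begins with one of them, then $|W_m-nq^{-k}|\le Kq^{-k}$ by
\eqref{WK}. The sum of $\alpha_w=q^{\rho k}p_w$ over these words is
therefore at most $Cq^{(\rho-\lambda)k}$.

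Such words exist only if $nq^{-k}\ge x_0$ and $|m-nq^{-k}|\le K$, and
then $m$ has the same order as $nq^{-k}$. So \eqref{diff} gives
\begin{equation}\label{incr}
  \frac{|\nabla f(n)|}{n^\rho}\le C\sum_{k:\,1\le q^k\le n/x_0}q^{-\lambda k}
  \max_{m\ge1:\,|m-nq^{-k}|\le K}\frac{|\nabla g(m)|}{m^\rho}.
\end{equation}
If $g(n)=o(n^\rho)$, this tends to $0$ by dominated convergence. By
\eqref{diff}, that is \eqref{J}.

(iii)$\implies$(i). The tolls with $g(n)=o(n^\rho)$ form a Banach space
under $\|g\|:=\sup_{n\ge1}n^{-\rho}|g(n)|$. By (iii) and the uniform
boundedness principle,
\begin{equation}\label{ub}
  |\nabla f(n)|\le Cn^\rho\|g\|.
\end{equation}
By \eqref{Uk}, there is $k_*$ such that $U_k\ge\kappa/2$ for $k\ge k_*$.
Suppose that (i) fails, and let $N>2k_*$. Choose $m$, as large as we
please, with $\osc W_m\le q^{-N}$, and let $x$ be a value of $W_m$. For
$k_*\le k\le N-k_*$ choose a word $v_k$ with $q_{v_k}=q^k$, and put
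\[
  m_k:=u_{v_k}(m),\qquad g:=\sum_{k_*\le k\le N-k_*}m_k^\rho\,g_{m_k}.
\]
By \eqref{windows} the summands have disjoint supports, so
$\|g\|\le q^{|\rho|}$.

Let $I$ be the set of integers within distance $K+1$ of $q^Nx$. If
$q_w=q^{N-k}$, then $u_w(m_k)=q^NW_m(v_kw)$ belongs to $I$, by
\eqref{WK}. The negative terms in \eqref{diff} occur at the points
$n=u_w(m_k^*)$. For these, $\log_q(n/m)\in\Z+(0.3,0.8)$ by
\eqref{windows}, whereas $|\log_q(n/m)-N|<0.2$ on $I$ when $m$ is large.
Consequently,
\[
  \sum_{n\in I}\nabla f(n)\ge\sum_km_k^\rho\,q^{\rho(N-k)}U_{N-k}
  \ge c\,(N-2k_*)(q^Nx)^\rho,
\]
with $c$ independent of $N$ and $m$. As $I$ has at most $2K+3$ elements,
this contradicts \eqref{ub} for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
By \eqref{diff}, condition \eqref{J} says that $\nabla f(n)=o(n^\rho)$,
which follows from \eqref{P}. The other conditions are necessary by
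Theorem~\ref{T1}(i). In view of Proposition~\ref{Ptwo}, it remains to
prove sufficiency in (i), and the identities.

Assume that \eqref{Q} converges uniformly, and define $P$ by
\eqref{formula}. Then $P$ is bounded and periodic, and
$x^{-\rho}Q(x)=\sum_{k\ge1}G(q^kx)\to0$. Summing \eqref{tel} over the
points $q^{-k}x$, $k\ge0$, gives \eqref{ident}. When all $k_j=1$, this is
\eqref{ident1}.

Now assume \eqref{J} as well. Since $|R_w(x)-x|\le K+1$, we have
\begin{equation}\label{Fj}
  F_j(x)=x^{-\rho}f(\fl x)+o(1).
\end{equation}
Put $E(x):=x^{-\rho}f(\fl x)-P(\log x)$, which is bounded on every
interval $(0,X]$, and let
\begin{equation}\label{B}
  B(z)=\sum_ib_iz^i:=\sum_jp_j(1+z+\dots+z^{k_j-1})
  =\frac{1-\sum_jp_jz^{k_j}}{1-z}.
\end{equation}
Since $B(1)=1/\kappa$, equations \eqref{ident} and \eqref{Fj} show that
\[
  E^*(x):=\sum_ib_iE(q^{-i}x)\to0\qquad(x\to\infty).
\]
In particular, $E^*$ is bounded on $(0,\infty)$.

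The $k_j$ have greatest common divisor $1$, so the only solution of
$\sum_jp_jz^{k_j}=1$ in $|z|\le1$ is $z=1$. Thus $B$ has no zero in the
closed unit disc, and $1/B(z)=\sum_{i\ge0}c_iz^i$ with
$\sum|c_i|<\infty$. Therefore
\begin{equation}\label{inv}
  E(x)=\sum_{i\ge0}c_iE^*(q^{-i}x),
\end{equation}
which tends to $0$ by dominated convergence.

It remains to see that $P$ is continuous. Its oscillation at a point $t$
equals its oscillation at $t+k\log q$. The latter tends to $0$ as
$k\to\infty$, because $E(x)\to0$ and the jumps of $x^{-\rho}f(\fl x)$
tend to $0$. So \eqref{P} holds.
\end{proof}

\begin{example}[Splitting at half]\label{Ehalf}
For \eqref{half} with $n_0=2$, we have $u_1(m)=2m$ and $u_2(m)=2m-1$ for
$m\ge2$. So $W_m=m-1+X$, where $X$ has independent binary digits, each
equal to $1$ with probability $\alpha/(\alpha+\beta)$. The distribution
function of $X$ is the function $\varphi$ of \cite[Lemma~2.3]{HJT}, and
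\[
  \tg(n+t)=g(n)+\varphi(t)\bigl(g(n+1)-g(n)\bigr)\qquad(n\ge1,\ 0\le t\le1).
\]
Since $\tg(n)=g(n)$, uniform convergence of \eqref{Q} already implies
$g(n)=o(n^\rho)$. Theorem~\ref{T2}(ii) and \eqref{ident1} thus become the
criterion and the identity of \cite[Theorem~2.10]{HJT}. The separate term
involving $f(1)$ there is absorbed here by the convention $g(1)=f(1)$.
\end{example}

\section{Smoothness of the periodic function and error terms}\label{Ssmooth}

\paragraph{H\"older continuity.}
The exponent $\lambda$ in \eqref{frost}, which is necessarily at most
$1$, controls both the smoothness of $P$ and the speed of convergence.

\begin{thm}\label{T3}
Suppose that \eqref{frost} holds and that $g(n)=O(n^{\rho-\eps})$, where
$0<\eps\ne\lambda$. Let $\gamma:=\min(\eps,\lambda)$. Then \eqref{P}
holds, $P$ is H\"older continuous with exponent $\gamma$, and
\[
  f(n)=n^\rho P(\log n)+O(n^{\rho-\gamma'})
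\]
for every $\gamma'\in(0,\gamma]$ such that the polynomial $B$ in
\eqref{B} has no zero in $|z|\le q^{\gamma'}$. Such a $\gamma'$ always
exists, and $\gamma'=\gamma$ is allowed if all the $q_j$ are equal.
\end{thm}

\begin{proof}
We have $\tg(x)=O(x^{\rho-\eps})$, so Theorem~\ref{T2}(ii) applies and
$Q(x)=O(x^{\rho-\eps})$ for $x\ge1$. For $x_0/q\le y<x\le qy$,
\[
  |\tg(x)-\tg(y)|\le Cx^{\rho-\eps}\min\bigl(1,(x-y)^\lambda\bigr).
\]
Indeed, if $x-y\le1$, then only boundedly many terms of \eqref{gt} change
between $y$ and $x$, and \eqref{frost} applies to each. Hence, for
$1\le y<x\le q$, formula \eqref{formula} gives
\[
  |x^\rho P(\log x)-y^\rho P(\log y)|
  \le C\sum_{k\ge-C}q^{-\eps k}\min\bigl(1,q^{\lambda k}(x-y)^\lambda\bigr)
  \le C(x-y)^\gamma .
\]
This proves the H\"older continuity.

Next, \eqref{incr} gives $\nabla f(n)=O(n^{\rho-\gamma})$. The error in
\eqref{Fj} is then $O(x^{-\gamma})$, and so is $E^*(x)$. As $E^*$ is
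bounded, $|E^*(x)|\le Cx^{-\gamma'}$ for all $x>0$. The assumption on $B$
gives $\sum_i|c_i|q^{i\gamma'}<\infty$, and \eqref{inv} yields
$E(x)=O(x^{-\gamma'})$. If all the $q_j$ are equal, then $B=1$.
\end{proof}

\paragraph{Fourier coefficients.}
Whenever \eqref{P} holds, the uniformly convergent series \eqref{formula}
may be integrated termwise. With $\chi_k:=2\pi ik/\log q$, this gives
\[
  \frac1{\log q}\int_0^{\log q}P(t)e^{-\chi_kt}\,dt
  =\frac1\mu\int_0^\infty\frac{\tg(x)}{x^{\rho+\chi_k+1}}\,dx\qquad(k\in\Z).
\]
The mean value of $P$ is thus given by the same integral as the constant
in the non-lattice case.

\section{Applications, I. Floor and ceiling of $n/q$}\label{Sapp1}

Let $q>1$ be real and $\alpha,\beta>0$, and consider the recurrence of
the textbook master theorem,
\begin{equation}\label{fc}
  f(n)=\alpha f(\fl{n/q})+\beta f(\cl{n/q})+g(n)\qquad(n\ge n_0).
\end{equation}
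Here $\rho=\log_q(\alpha+\beta)$, and for $m\ge n_0$,
\begin{equation}\label{u12}
  u_1(m)=\cl{qm},\qquad u_2(m)=\fl{q(m-1)}+1 .
\end{equation}

\begin{thm}\label{T4}
Consider \eqref{fc}, and let
$\lambda:=\log_q\bigl((\alpha+\beta)/\max(\alpha,\beta)\bigr)$.
\begin{enumerate}
\item For every real $q>1$, property \eqref{P} holds if and only if
$g(n)=o(n^\rho)$ and \eqref{Q} converges uniformly on $[1,q]$. In that
case \eqref{ident1} holds.
\item If $q\ge2$, then \eqref{frost} holds with this $\lambda$. So if
$g(n)=O(n^{\rho-\eps})$ with $\eps>\lambda$, then $P$ is H\"older
continuous with exponent $\lambda$, and
$f(n)=n^\rho P(\log n)+O(n^{\rho-\lambda})$.
\item Let $q\ge2$, and let $g=g_m$ be a test toll with $m$ sufficiently
large. Then $P$ is not H\"older continuous with any exponent above
$\lambda$. If $q$ is not an integer, the error term in \textup{(ii)} is
not $o(n^{\rho-\lambda})$.
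\end{enumerate}
\end{thm}

\begin{proof}
(i) This follows from Lemma~\ref{Ltwo} and Theorem~\ref{T2}.

(ii) Let $\Delta:=2$ if $q>2$, and $\Delta:=1$ if $q=2$. For $y\ge n_0$,
\eqref{u12} gives
\begin{equation}\label{gap}
  u_1(y)-u_2(y)\ge\cl q-1\ge\Delta .
\end{equation}
Also, $u_2(y')-u_1(y)\ge\Delta$ whenever $y'\ge y+\Delta$. This is clear
for $q=2$, and for $q>2$ the difference is at least
$\fl{qy+q}+1-\cl{qy}\ge2$. It follows by induction that, for $m\ge n_0$,
\begin{equation}\label{sep}
  |u_w(m)-u_{w'}(m)|\ge\Delta\qquad\text{if $|w|=|w'|$ and $w\ne w'$}.
\end{equation}
Let $|I|\le q^{-k}$. If $W_m\in I$, then by \eqref{WK} the prefix $w$ of
$\omega$ of length $k$ has $u_w(m)$ within distance $K$ of $q^kI$. By
\eqref{sep}, at most $2K+2$ words do so, and each has
$p_w\le q^{-\lambda k}$. This proves \eqref{frost} for $m\ge n_0$. For
smaller $m$, condition on the first $n_0$ letters. Now apply
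Theorem~\ref{T3}.

(iii) Let $w$ consist of $k$ copies of a letter of largest weight, so
that $p_w=q^{-\lambda k}$. Then
$\Pr(|W_m-W_m(w)|\le Kq^{-k})\ge q^{-\lambda k}$, and the first assertion
follows from \eqref{Ptest}.

Let $q>2$ be non-integral, let $k$ be large, and put $n:=u_w(m)$. By
\eqref{diff}, \eqref{windows} and \eqref{sep},
\[
  \nabla f(n)=\alpha_w=q^{(\rho-\lambda)k},\qquad\nabla f(n\pm1)=0 .
\]
For $y\ge n_0$ we have $q(y-1)<u_j(y)<qy+1$. Iteration gives
\[
  y-2<y-1-\frac1{q-1}\le W_y\le y+\frac1{q-1}<y+1 .
\]
Since $\tf(x)=\sum_{y\ge m}\nabla f(y)\Pr(W_y\le x)$, it follows that
\begin{equation}\label{errs}
  f(n)-\tf(n)=\alpha_w\Pr(W_n>n),\qquad
  \tf(n-1)-f(n-1)=\alpha_w\Pr(W_n\le n-1).
\end{equation}
By \eqref{Wrel}, \eqref{ends} and \eqref{gap},
\[
  \osc W_n\ge\frac{u_1(n)-u_2(n)+1}{q}\ge\frac{\cl q}{q}>1 .
\]
So some value of $W_n$ lies at distance at least $(\cl q/q-1)/2$ from
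$[n-1,n]$. By \eqref{WK}, prescribing a bounded number of letters keeps
$W_n$ outside this interval, and hence $\Pr(W_n\notin[n-1,n])\ge c$. One
of the two differences in \eqref{errs} is therefore at least
$cn^{\rho-\lambda}$. Finally, $Q(x)=0$ for large $x$, so that
$\tf(x)=x^\rho P(\log x)$ there.
\end{proof}

\begin{remark}
For integer $q$ we have $m-1\le W_m\le m$ when $m\ge n_0$. Hence
$\tf(n)=f(n)$ for $n\ge n_0$, and a finitely supported toll gives
$f(n)=n^\rho P(\log n)$ exactly for large $n$. Part (iii) shows that this
exactness fails for every non-integer $q>2$. What survives is the
identity \eqref{ident1} for $\tf$.
\end{remark}

\begin{remark}
Unlike in Example~\ref{Ehalf}, the condition $g(n)=o(n^\rho)$ cannot be
dropped in general. Let $q$ be irrational and $\alpha=\beta$, put
$f(n):=(-1)^nn^\rho$, and define $g$ by \eqref{fc}. Then
$f(\fl{n/q})+f(\cl{n/q})=O(n^{\rho-1})$. By \eqref{Rrel}, this gives
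$\tf(x)=O(x^{\rho-1})$, and by \eqref{tel} also $\tg(x)=O(x^{\rho-1})$.
So \eqref{Q} converges uniformly, while \eqref{P} fails.
\end{remark}

\section{Applications, II. Other splittings and roundings}\label{Sapp2}

\begin{example}[Splitting in a fixed proportion]
Let $0<s<1$, and split a problem of size $n$ into parts of sizes
$\fl{sn}$ and $n-\fl{sn}=\cl{(1-s)n}$, with any positive weights. By
Lemma~\ref{Ltwo}, the recurrence is non-lattice or two-sided. So
$D=\emptyset$ and \eqref{P} is equivalent to \eqref{U}, for \emph{every}
$s$. The golden section $s=(\sqrt5-1)/2$ is a lattice case with two
different ratios, since $1-s=s^2$. Its periodic function is H\"older
continuous whenever $g(n)=O(n^{\rho-\eps})$.
\end{example}

\begin{example}[Integer ratios]
Let $h_j(n)=\fl{(n+a_j)/q_j}$ with integers $a_j$ and $q_j\ge2$, and put
$s_j:=a_j/(q_j-1)$. For large $m$ we have $u_j(m)-s_j=q_j(m-s_j)$, and
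hence $W_m(jjj\cdots)=m-s_j$. So a lattice recurrence of this kind is
two-sided unless all the $s_j$ are equal. If they are equal, then $W_m$
is constant and $D\ne\emptyset$.

As a check on \eqref{formula}, consider the sequence
$a(n)=a(\fl{n/2})+a(\fl{n/3})+a(\fl{n/6})$ with $a(0)=1$. For $f:=a-1$ we
have $n_0=1$, $\rho=1$, $W_m=m$, $\tg=2\cdot\one_{[1,\infty)}$ and
$\mu=\frac16\log432$. Thus $a(n)/n\to12/\log432$, as found in
\cite{EHOPR}.
\end{example}

\paragraph{An arithmetic obstruction.}
Let $q>1$ be a non-integral rational number. Call an integer $m$
\emph{exceptional} if iterating $x\mapsto q\cl x$ from $x=m$ never
produces an integer again. Lagarias and Sloane \cite[Conjecture~2]{LS}
conjectured that there are only finitely many exceptional integers, and
proved this when $q$ has denominator $2$. To our knowledge the other
cases are open.

If $m>0$ is exceptional, then so is $\cl{qm}>m$. For positive integers
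the conjecture therefore says that there are no exceptions. For $q=4/3$,
it says that every orbit of $m\mapsto\cl{4m/3}$ on the positive integers
contains a multiple of $3$.

\begin{prop}\label{PLS}
Let $\alpha,\beta>0$. The recurrence
\[
  f(n)=\alpha f(\fl{n/q})+\beta f(\cl{n/q}-1)+g(n)\qquad(n\ge n_0)
\]
has property \eqref{P} for every finitely supported $g$ if and only if no
positive integer is exceptional.
\end{prop}

\begin{proof}
By Theorem~\ref{T1}(iii), we have to decide when no $W_m$ has an atom.
For $m\ge n_0$ we have $u_1(m)=\cl{qm}$ and $u_2(m)=\fl{qm}+1$. These
agree unless $qm\in\Z$, in which case $u_2(m)=u_1(m)+1$ and we call $m$ a
\emph{branch point}. A positive integer is exceptional exactly when its
orbit under $m\mapsto\cl{qm}$ contains no branch point. If there is such
an integer, then there is one with $m\ge n_0$, and $W_m$ is constant.

Suppose that there is none. Then every orbit contains infinitely many
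branch points. Fix $m\ge n_0$, and let $y_k$ and $y_k'$ be the $k$th
iterates of $m$ under $u_1$ and $u_2$, respectively. Both maps are
strictly increasing on these integers. Hence $y_k'-y_k$ is nondecreasing,
and it increases at the next step whenever $y_k$ or $y_k'$ is a branch
point. Let $k$ be the first index with $y_k'-y_k>2K$.

Before time $k$, each of the two orbits meets at most $2K+1$ branch
points. So, for the prefix $v$ of $\omega$ of length $k$, each of the
events $u_v(m)=y_k$ and $u_v(m)=y_k'$ has probability at least
$c:=p_{\min}^{2K+1}$. By \eqref{WK}, the two events confine $W_m$ to
disjoint intervals. For any given $x$, one of them thus excludes $W_m=x$.

Let $a$ be the supremum of $\Pr(W_m=x)$ over all $x$ and all $m\ge n_0$.
Then
\[
  \Pr(W_m=x)=\sum_{|v|=k}p_v\Pr(W_{u_v(m)}=q^kx)\le(1-c)\,a .
\]
Since $c$ does not depend on $m$ or $x$, we get $a=0$. Conditioning on
the first $n_0$ letters shows that there are no atoms for $m<n_0$ either.
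\end{proof}

\end{document}
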